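\documentclass[aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\up}{\underline{\psi}}

\begin{document}
\title{\bf Exorcized ghost in a DGP brane world with wrapped branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-accelerating solution of the Dvali-Gabadadze-Porrati (DGP) model has a ghost, and Izumi, Koyama and Tanaka showed that it survives a second brane and a stabilizing bulk scalar. We show that a two-brane model with two more dimensions can self-accelerate without any ghost. First, for any dimension and any compact internal geometry, we derive a local condition on the branes that excludes ghosts of spin 2, 1 and 0 at once. We then study seven-dimensional Einstein gravity with a massless $O(3)$ sigma model between two DGP branes, each wrapped on a two-sphere with magnetic flux. The action has no cosmological constant, potential or tension, and it admits no de Sitter compactification if the induced gravity term is removed. With this term we construct de Sitter vacua and prove that their whole Kaluza-Klein spectrum is free of ghosts and tachyons.
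\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The expansion of the universe is accelerating~\cite{SN}, and it is natural to ask whether gravity can cause this without a positive vacuum energy. The DGP brane world~\cite{DGP} gave a concrete example. An Einstein-Hilbert term induced on the brane allows a de Sitter solution with no cosmological constant and no tension~\cite{self}. Unfortunately this branch of solutions has a ghost~\cite{SG,ghost,Spect}. It is either a brane-bending scalar or the helicity-0 state of a graviton in the forbidden mass range $0<m^2<2H^2$~\cite{Higuchi}.

Izumi, Koyama and Tanaka~\cite{IKT} tried to remove the ghost with a second brane and a Goldberger-Wise scalar~\cite{GW}. They found that it only moves between sectors. When the lightest massive graviton rises through $m^2=2H^2$, a scalar crosses $\mu^2=-4H^2$ and its norm turns negative. Ghosts were later found for two branes in an anti-de Sitter bulk~\cite{Carena}, for asymmetric bulks of infinite volume~\cite{KPS}, and on the self-accelerating branch with a Gauss-Bonnet term~\cite{Liu}.

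The escapes known to us rely on higher-curvature terms. Ref.~\cite{dRT} reverses the sign of the bulk Einstein-Hilbert term and compensates with a Gauss-Bonnet term. The extra Gauss-Bonnet branch of Ref.~\cite{Liu} can be ghost-free, but it keeps a bending mode with $\mu^2=-4H^2$. An $f(R)$ term on the brane makes the normal branch accelerate~\cite{fR}. Self-accelerating backgrounds also exist for intersecting and cascading branes~\cite{sixD}, but we know of no proof that they are ghost-free.

In this paper we keep only Einstein-Hilbert terms of the usual sign and ordinary matter. We call a de Sitter compactification self-accelerating if the action has no cosmological constant, potential or tension, and if no de Sitter compactification exists once the induced gravity term is removed. We find a family of such solutions on $dS_4\times S^2\times(\text{interval})$ with the following spectrum.
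\begin{enumerate}
\item[(i)] The massless fields are the graviton and one photon on each brane, all with positive norm.
\item[(ii)] Every massive graviton has positive norm and $m^2>2H^2$.
\item[(iii)] Every other vector, and every scalar, has positive norm and positive mass squared.
\end{enumerate}
These statements cover all Kaluza-Klein levels and all harmonics on the sphere. The size of the internal space can be arbitrarily small compared with $H^{-1}$. To our knowledge this is the first linearly stable self-accelerating brane world without higher-curvature terms.

The mechanism is that the induced term now also contains the curvature of the sphere. This part acts as a source that evades the theorem of Gibbons and of Maldacena and N\'u\~nez~\cite{GMN}, much as orientifold boundaries do~\cite{CDT}, and it does so without reversing the kinetic term of the bending mode. In the bulk, the curvature of the sphere is nearly cancelled by a sigma model, an idea due to Omero and Percacci and to Gell-Mann and Zwiebach~\cite{sigma}. Our stability analysis extends to DGP boundaries the effective potential of Refs.~\cite{GM,Douglas} and the kinetic term of Ref.~\cite{DT}.

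Section~\ref{model} introduces the model and derives the ghost condition. Section~\ref{stab} constructs the vacua and proves that they have no tachyon, and \S\ref{summary} discusses the result and its limits. Two calculations are given in the Appendix.

\section{Wrapped two-brane model}
\label{model}

In this section the bulk has $5+q$ dimensions and we assume no internal symmetry. We will find that one quadratic form controls the ghosts of all three spins, and that its sign is decided on the branes.

\subsection{Background}

We assume $Z_2$ symmetry across the branes and treat them as the boundary of the bulk. The action is
\begin{equation}
2\kappa^2 I=\int\sqrt{-G}\,\bigl(R-\eta^2\,\partial_M\phi\cdot\partial^M\phi\bigr)
+\int_{\rm branes}\!\!\sqrt{-\gamma}\,\bigl(2K+r_cR_\gamma-|F|^2\bigr).
\label{action}
\end{equation}
Here $r_c>0$, $\phi$ is a unit three-vector, and $K_{ab}$ is defined with the outward normal $n$. Each brane has its own Maxwell field, with $|F|^2=F_{ab}F^{ab}/2$. The bulk Einstein equations are $R_{MN}=\eta^2\partial_M\phi\cdot\partial_N\phi$, and the junction conditions are
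\begin{equation}
K_{ab}-K\gamma_{ab}+r_cG_{ab}[\gamma]=F_{ac}F_b{}^c-\tfrac12\gamma_{ab}|F|^2 .
\label{junction}
\end{equation}

We consider backgrounds
\begin{equation}
ds^2=u(y)\,\hat g_{\mu\nu}dx^\mu dx^\nu+g_{ij}(y)\,dy^idy^j ,
\end{equation}
where $\hat g$ is de Sitter space with Hubble parameter $H>0$, and $g$ is a metric on a compact connected $(q+1)$-manifold with boundary $\Sigma$. The fields $\phi$ and $F$ are purely internal. Indices $A,B$ are tangent to $\Sigma$, and $\int$ and $\oint$ denote volume integrals over the internal space and over $\Sigma$. We write $K_{\mu\nu}=k\gamma_{\mu\nu}$, with $k=\partial_nu/2u$, and $R_{\mu\nu}[\gamma]=\rho\,\gamma_{\mu\nu}$.

The backgrounds are the critical points of the action per unit de Sitter volume,
\begin{align}
\cS={}&\int\Bigl[u^2\bigl(R_g-\eta^2|\nabla\phi|^2\bigr)+3|\nabla u|^2+12H^2u\Bigr]\nonumber\\
&+\oint\Bigl[2u^2K_\Sigma+r_c\bigl(u^2R_\Sigma+3|\nabla_\Sigma u|^2+12H^2u\bigr)-u^2|F|^2\Bigr],
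\label{static}
\end{align}
where $K_\Sigma=K-4k$. The equation $R_{\mu\nu}=0$ reads $\nabla^2u^2=12H^2u$, and its integral is
\begin{equation}
3H^2\int u=\oint u^2k .
\label{MN}
\end{equation}
For $q=2$, Eq.~(\ref{junction}) gives $k=-\frac3{10}|F|^2-r_c(\rho-\frac1{10}R_\gamma)$. If $r_c=0$, then $k\le0$, and Eq.~(\ref{MN}) excludes de Sitter space for every internal geometry. Hence every de Sitter compactification of the model is self-accelerating.

If the branes are round spheres of radius $b$, with $u$ constant on each, Eq.~(\ref{MN}) becomes
\begin{equation}
H^2\Bigl(10\int u+6r_c\oint u\Bigr)=\oint u^2\Bigl(\frac{2r_c}{3b^2}-|F|^2\Bigr).
\label{Hubble}
\end{equation}
The only positive source on the right is the induced gravity term.

\subsection{Perturbation equations}

We separate the perturbations into transverse-traceless tensors, transverse vectors and scalars of $\hat g$, and let $\Box$ be the d'Alembertian of $\hat g$.

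A tensor mode is $\delta G_{\mu\nu}=u\,\psi(y)\chi_{\mu\nu}(x)$, with $(\Box-2H^2)\chi_{\mu\nu}=m^2\chi_{\mu\nu}$. As usual, the matter drops out of its equation~\cite{spin2}. In the bulk and on $\Sigma$, respectively,
\begin{equation}
\nabla\!\cdot\!(u^2\nabla\psi)=-m^2u\psi,\qquad
u^2\partial_n\psi=r_c\bigl[\nabla_\Sigma\!\cdot\!(u^2\nabla_\Sigma\psi)+m^2u\psi\bigr].
\label{tensor}
\end{equation}
This problem is self-adjoint and non-negative for the product $\langle\psi,\psi'\rangle:=\int u\psi\psi'+r_c\oint u\psi\psi'$, which is also the norm in the action. The only massless mode is $\psi=1$. Its norm $\cV:=\langle1,1\rangle$ sets the four-dimensional Planck mass.

For the other modes we use four-dimensional diffeomorphisms to set $\delta G_{\mu\nu}=u\,v\,\hat g_{\mu\nu}$. We collect the four-dimensional scalars into
\[
X=(v,\;h_{ij},\;\delta\phi,\;\delta A_A,\;\zeta),
\]
where $h_{ij}=\delta g_{ij}$ and $\zeta$ is the outward displacement of the brane. The vectors are $V_\mu=(V^i_\mu,A_\mu)$, with $\delta G_{\mu i}=g_{ij}V^j_\mu$. The perturbations induced on a brane are $v_\Sigma=v+2k\zeta$ and $h^\Sigma_{AB}=h_{AB}+2K_{AB}\zeta$. With traces $h$ and $h_\Sigma$, we define
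\[
\omega:=v+\tfrac12h,\qquad \omega_\Sigma:=v_\Sigma+\tfrac12h_\Sigma .
\]

Two special kinds of $X$ will be needed. For a function $\psi(y)$, the symbol $\up$ denotes the perturbation with $v=\psi$ and all other entries zero. For an internal vector field $\beta^i$ and a function $a$ on $\Sigma$, the symbol $L_\beta$ denotes the gauge perturbation
\[
L_\beta=\bigl(\beta\!\cdot\!\partial\ln u,\;\;2\nabla_{(i}\beta_{j)},\;\;\beta\!\cdot\!\partial\phi,\;\;\beta^BF_{BA}+\partial_Aa,\;\;-\beta\!\cdot\! n\bigr).
\]
We regard $a$ as one more component of $\beta$.

Appendix~\ref{appA} shows that the quadratic action is
\begin{equation}
2\kappa^2I_2=\int d^4x\sqrt{-\hat g}\,\Bigl[-\tfrac14{\cal A}({\cal F}_{\mu\nu},{\cal F}^{\mu\nu})
-\cK(\partial_\mu X-L_{V_\mu},\partial^\mu X-L_{V^\mu})+\cS_2(X,X)\Bigr].
\label{I2}
\end{equation}
Here ${\cal F}_{\mu\nu}=2\partial_{[\mu}V_{\nu]}$, and $\cS_2$ is the second-order term in the expansion of $\cS$. The other two symmetric forms are
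\begin{align}
{\cal A}(\beta,\beta)={}&\int|\beta|^2+\oint\bigl(r_c\beta_A\beta^A+2a^2\bigr),\\
\cK(X,X)={}&\int u\Bigl[\tfrac14|h_{ij}|^2+\tfrac18h^2+\eta^2|\delta\phi|^2-\tfrac32\omega^2\Bigr]\nonumber\\
&+\oint u\Bigl[r_c\bigl(\tfrac14|h^\Sigma_{AB}|^2+\tfrac18h_\Sigma^2-\tfrac32\omega_\Sigma^2\bigr)
-\zeta\bigl(3\omega_\Sigma-\tfrac12h_\Sigma\bigr)+(K-k)\zeta^2+|\delta A|^2\Bigr].
\label{K}
\end{align}
The traceless parts of the $\{\mu\nu\}$ equations supply the constraints
\begin{equation}
\omega=0,\qquad \zeta+r_c\,\omega_\Sigma=0 .
\label{constraints}
\end{equation}
They hold for $X$ in a scalar mode and for $L_{V_\mu}$ in a vector mode. By Eq.~(\ref{K}), they are equivalent to $\cK(X,\up)=0$ for all $\psi$.

We record two properties of $\cS_2$:
\begin{equation}
\cS_2(L_\beta,\cdot)=0,\qquad
\cS_2(\up,\up)=3\int u^2|\nabla\psi|^2+3r_c\oint u^2|\nabla_\Sigma\psi|^2-6H^2\langle\psi,\psi\rangle .
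\label{S2}
\end{equation}
The first is gauge invariance. The second follows by putting $u\to u(1+\psi)$ in Eq.~(\ref{static}), which is quadratic in $u$, and using the background equation for $u$.

\subsection{Ghost conditions}
\label{ghostcond}

We substitute the constraints into Eq.~(\ref{K}) and complete the square with $\tilde h_{AB}:=h^\Sigma_{AB}+2\zeta\gamma_{AB}/[(q+2)r_c]$. The result is
\begin{equation}
\cK(X,X)=\int u\Bigl[\tfrac14|h_{ij}|^2+\tfrac18h^2+\eta^2|\delta\phi|^2\Bigr]
+\oint u\Bigl[r_c\bigl(\tfrac14|\tilde h_{AB}|^2+\tfrac18\tilde h^2\bigr)+|\delta A|^2+\frac{Z\,\zeta^2}{(q+2)r_c}\Bigr],
\end{equation}
where
\begin{equation}
Z:=q+3+(q+2)\,r_c\,(K-k).
\label{Z}
\end{equation}
This quantity generalizes the kinetic coefficient of the bending mode of Ref.~\cite{SG}. If $Z>0$ everywhere on the branes, $\cK$ is positive definite on solutions of the constraints. We now show that no mode is then a ghost.

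\emph{Spin 0.} Take $X(y)\Phi(x)$ with $\Box\Phi=\mu^2\Phi$, in the gauge $V_\mu=0$. Varying $X$ and $V_\mu$ in Eq.~(\ref{I2}), and recalling the constraints, we have
\begin{equation}
\mu^2\cK(X,\cdot)+\cS_2(X,\cdot)=0,\qquad \cK(X,L_\beta)=0,\qquad \cK(X,\up)=0
\label{scalar}
\end{equation}
for all $\beta$ and $\psi$. Pairing the first equation with the complex conjugate of $X$ shows that $\mu^2$ is real, so we can take $X$ real. The Lagrangian of $\Phi$ is $-\cK(X,X)[(\partial\Phi)^2+\mu^2\Phi^2]$, which has the healthy sign. We have not inverted $\Box$ or $\Box+4H^2$, so the critical mass of Ref.~\cite{IKT} needs no separate treatment.

\emph{Spin 1.} A mode with internal profile $\beta$ has the Proca action with norm ${\cal A}(\beta,\beta)>0$. Since $L_\beta$ obeys the constraints, its mass satisfies
\begin{equation}
m^2=2\,\cK(L_\beta,L_\beta)/{\cal A}(\beta,\beta)\ge0,
\label{vector}
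\end{equation}
with equality only if $L_\beta=0$.

\emph{Spin 2.} Let $\psi$ solve Eq.~(\ref{tensor}) with $m^2>0$. Put $\beta=u\nabla\psi$ and $a=0$, and define
\[
X_1=-L_\beta-2H^2\up,\qquad X_2=-L_\beta-m^2\up .
\]
The embedding coordinates of de Sitter space obey $\nabla_\mu\nabla_\nu\Phi=-H^2\hat g_{\mu\nu}\Phi$. For such a $\Phi$, the diffeomorphism $\xi^\mu=\psi\nabla^\mu\Phi$, $\xi^i=-\beta^i\Phi$ generates exactly the perturbation $X_1\Phi$, with $V_\mu=0$. Being pure gauge, it solves the first of Eqs.~(\ref{scalar}) with $\mu^2=-4H^2$. With Eq.~(\ref{S2}) this gives $\cK(X_1,\cdot)=-\frac12\cS_2(\up,\cdot)$.

For $X_2$, the two constraints (\ref{constraints}) are precisely the two equations (\ref{tensor}). Hence $\cK(X_2,\up)=0$, and
\begin{equation}
\cK(X_2,X_2)=\cK(X_1,X_2)=\tfrac12m^2\cS_2(\up,\up)=\tfrac32\,m^2(m^2-2H^2)\langle\psi,\psi\rangle .
\label{Hig}
\end{equation}
If $X_2$ vanished, we would have $\nabla\!\cdot\!(u\nabla\psi)=0$ and $\partial_n\psi=0$, so $\psi$ would be constant. The left side of Eq.~(\ref{Hig}) is therefore positive, and $m^2>2H^2$. Without boundaries this is a bound of Lichnerowicz type; see Refs.~\cite{HLZ,DDMT} and the recent discussion in Ref.~\cite{LM}.

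Thus $Z>0$ excludes all ghosts. The derivation is unchanged if we add tensions, or bulk scalars with potentials in the bulk and on the branes. For $q=0$ it then covers the models of Ref.~\cite{IKT}. On their $(+)$-brane, $Z=3(1-2r_c{\cal H}_+)$, where ${\cal H}_+=-k$. This is negative on the self-accelerating branch, as their result requires.

\subsection{Pure gravity}

Extra dimensions alone cannot give $Z>0$. Let $\eta=F=0$ and $\tau:=1/[(q+2)r_c]$. The junction conditions give
\[
k=-r_c\rho-\frac{K}{q+2},\qquad R_\gamma=-2(q+3)\tau K .
\]
Since $\rho=3H^2/u-\nabla_\Sigma^2u^2/4u^2$, Eq.~(\ref{MN}) becomes $3(q+2)H^2\cV=-\oint u^2K$. So $K<0$ at some point.

Put $T_{ab}=K_{ab}+\tau\gamma_{ab}$. The Gauss equation $R_\gamma=K^2-K_{ab}K^{ab}$ reads $T^2-T_{ab}T^{ab}=(q+3)(q+4)\tau^2$. Together with $T_{ab}T^{ab}\ge T^2/(q+4)$, it implies $|T|\ge(q+4)\tau$. Where $K<0$, the trace $T=K+(q+4)\tau$ must then be negative. Every eigenvalue of $T_{ab}$ is smaller than $|T|$ in modulus, so at that point
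\[
\tau Z=T-(k+\tau)<0 .
\]
This is why we include matter in the action.

\section{Stabilization}
\label{stab}

We now take $q=2$ and
\[
\eta^2=1+\epsilon^2,\qquad 0<\epsilon\ll1 .
\]
We first construct de Sitter solutions with $Z>0$. After \S\ref{ghostcond}, it remains to show that all scalars have $\mu^2>0$. We reduce this to a static inequality and prove it for every harmonic on the sphere.

\subsection{Background}

The internal space is $[t_-,t_+]\times S^2$, and $\sigma=\pm$ labels the branes. We write
\begin{equation}
g=N^2dt^2+e^{2B}\hat\gamma_{AB}(dx^A+N^Adt)(dx^B+N^Bdt),
\label{foliation}
\end{equation}
where $\hat\gamma$ is the unit round metric. We use the variables $U=\ln u$, $C=B+2U$ and $\cN=Ne^{-2B-2U}$. From now on $\nabla$ and all norms refer to $\hat\gamma$, and a dot is $\partial_t$. Appendix~\ref{appB} gives
\begin{align}
\cS={}&\int dt\,d\Omega\,\Bigl\{\cN^{-1}\bigl[2(DC)^2-5(DU)^2-|\nabla_{\langle A}N_{B\rangle}|^2-\eta^2|D\phi|^2\bigr]\nonumber\\
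&\qquad+\cN e^{2C}\bigl(2-\eta^2|\nabla\phi|^2-5|\nabla U|^2\bigr)+2\nabla(\cN e^{2C})\!\cdot\!\nabla C+12H^2\cN e^{4C-5U}\Bigr\}\nonumber\\
&+\sum_\sigma\int d\Omega\,\Bigl\{r_ce^{2U}\bigl(2+4\nabla U\!\cdot\!\nabla C-5|\nabla U|^2\bigr)+12r_cH^2e^{2C-3U}-F^2e^{6U-2C}\Bigr\}.
\label{SS}
\end{align}
Angle brackets denote the symmetric traceless part, and $F$ is the flux per unit solid angle. We have $D=\partial_t-N^A\partial_A$ on $U$ and $\phi$, while $DC=\dot C-N^A\partial_AC-\frac12\nabla_AN^A$.

In the background, $\phi$ is the identity map of the sphere, $N^A=0$, and $F=f_\sigma$ is constant. These fields solve their own equations by symmetry. The functional reduces to
\begin{equation}
\frac{\cS}{4\pi}=\int dt\,\bigl[\cN^{-1}(2\dot C^2-5\dot U^2)-\cN\,\Gamma\bigr]+\sum_\sigma{\cal B}_\sigma ,
\label{reduced}
\end{equation}
where
\begin{gather*}
\Gamma=2\epsilon^2e^{2C}-E,\qquad E=12H^2e^{4C-5U},\qquad {\cal B}_\sigma=\cP+\cR-\cQ,\\
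\cP=2r_ce^{2U},\qquad \cR=12r_cH^2e^{2C-3U},\qquad \cQ=f_\sigma^2e^{6U-2C}.
\end{gather*}
With $\cN=1$, $p:=\dot C$ and $w:=\dot U$, the bulk equations are
\begin{equation}
\dot p=E-\epsilon^2e^{2C},\qquad \dot w=\tfrac12E,\qquad 5w^2-2p^2=\Gamma ,
\label{bulk}
\end{equation}
and the junction conditions at $t_\sigma$ are
\begin{equation}
\cQ=-2\sigma p-\cR,\qquad \cP+\tfrac32\cR=\sigma(5w-6p).
\label{bc}
\end{equation}

We fix the unit of length arbitrarily and put $e^C=e^{\bar C}/\epsilon$ and $H=\epsilon^2\hat H$. This removes $\epsilon$ from Eqs.~(\ref{bulk}) and gives $\cR=O(\epsilon^2\hat H^2)$. We take the solution with
\[
\bar C=p=U=0,\qquad w=-\sqrt{(2-12\hat H^2)/5}\qquad\text{at }t=0 .
\]
For $\hat H=0$ it is
\begin{equation}
\bar C=-\ln\cosh t,\qquad U=-\nu t,\qquad \nu:=\sqrt{2/5}.
\label{flat}
\end{equation}

We place the first brane at $\tanh t_-=-1/2$. On each brane, Eqs.~(\ref{bc}) determine $f_\sigma^2$ and $r_c$. For $\hat H=0$ they give
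\[
\cQ_-=1,\qquad \cP_-=\sqrt{10}+3,\qquad \cQ_+=2\tanh t_+,\qquad \cP_+=6\tanh t_+-\sqrt{10}.
\]
The two values of $r_c$ agree if
\begin{equation}
(6\tanh t_+-\sqrt{10})\,e^{2\nu t_+}=(\sqrt{10}+3)\,e^{2\nu t_-}.
\end{equation}
For $\tanh t_+\ge\sqrt{10}/6$, the left side increases from zero to infinity with positive slope. There is therefore one simple root, with $t_+>0$, and at this root $r_c$ and $f_\pm^2$ are positive.

By the implicit function theorem the root persists for small $\hat H$. It depends smoothly on $(\hat H^2,\epsilon^2)$, including at $(0,0)$. We thus obtain exact de Sitter solutions for all sufficiently small $\hat H>0$ and $\epsilon>0$.

The quantities $r_c$, $t_\pm$, $U$, $\bar C$, $p$, $w$, $\dot p$, $\dot w$, $\Gamma$, $E$, $\cP$, $\cQ$ and $\cR$ stay bounded on this family. The radius of the sphere is of order $\epsilon^{-1}$. The lapse $N$, and hence the length of the interval, is of order $\epsilon^{-2}$, so this length times $H$ is $O(\hat H)$. The extrinsic curvature is $O(1/N)$, which gives
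\begin{equation}
Z=5+O(\epsilon^2)>0 .
\end{equation}
The solutions are therefore free of ghosts.

By Eq.~(\ref{vector}), a massless vector has $L_\beta=0$. Then $\delta\phi=0$ forces $\beta^A=0$, and $h_{tt}=\zeta=0$ forces $\beta^t=0$. Only a constant $a$ on each brane is left, and these are the two photons.

\subsection{Reduction to a static problem}

Let $X\ne0$ solve Eqs.~(\ref{scalar}). Instead of solving for the perturbation of the warp factor, we replace it with a trial function. This uses the minimum property of the warp factor~\cite{Douglas,DST}. For any $\psi$ and $\beta$, put
\[
X'=X+\up+L_\beta .
\]
Equations~(\ref{scalar}) imply $\cS_2(X,\up)=0$, so $\cS_2(X',X')=\cS_2(X,X)+\cS_2(\up,\up)$. Expanding $\psi$ in tensor modes and using $m^2>2H^2$ in Eq.~(\ref{S2}), we find
\[
\cS_2(\up,\up)\ge-6H^2\langle1,\psi\rangle^2/\cV .
\]
The first variation of $\cV$ is $\delta\cV=\int u\omega+\oint u(\zeta+r_c\omega_\Sigma)$. It vanishes on $X$ and on $L_\beta$, so $\langle1,\psi\rangle=\delta\cV[X']$. Therefore
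\begin{equation}
\mu^2\,\cK(X,X)\ \ge\ -\cS_2(X',X')-6H^2\,\frac{\delta\cV[X']^2}{\cV}.
\label{trial}
\end{equation}

Moreover, $X'$ is never pure gauge. If it were, $X$ would be a sum of perturbations of the types $\up$ and $L_\beta$, and Eqs.~(\ref{scalar}) would give $\cK(X,X)=0$. It is thus enough to choose $X'$ so that the right side of (\ref{trial}) is positive unless $X'$ is pure gauge. The background is invariant under simultaneous rotations of the sphere and of $\phi$, so we can treat one harmonic at a time.

\subsection{Spherical perturbations}

A spherical mode perturbs only $\cN$, $B$, $U$ and the brane positions. For $\hat H=0$ we have $\dot B=p-2w\ge2\nu-1>0$, and $\dot B$ stays positive for small $\hat H$. We can therefore remove $\delta B$ with $L_\beta$, and then remove $\delta U$ with $\up$.

The resulting $X'$ describes the background functions $C$ and $U$, a lapse $\cN=1+\alpha$, and branes at $t_\sigma+\xi_\sigma$. By Eqs.~(\ref{reduced}) and (\ref{bulk}), this configuration has
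\[
\frac{\cS}{4\pi}=-\int_{t_-+\xi_-}^{t_++\xi_+}\Gamma\,(\cN+\cN^{-1})\,dt+\sum_\sigma{\cal B}_\sigma(t_\sigma+\xi_\sigma).
\]
Its second-order term is
\begin{equation}
\frac{\cS_2}{4\pi}=-\int\Gamma\alpha^2dt+\frac12\sum_\sigma J_\sigma\xi_\sigma^2,\qquad J_\sigma=\ddot{\cal B}_\sigma-2\sigma\dot\Gamma .
\end{equation}

For $\hat H=0$ we have $\Gamma=2(1-p^2)>0$, $\dot\Gamma=4p(1-p^2)$, and
\[
\ddot{\cal B}_\sigma=4\nu^2\cP-\bigl[(6\nu+2p)^2+2(1-p^2)\bigr]\cQ .
\]
Inserting $\cP=-\sigma(5\nu+6p)$ and $\cQ=-2\sigma p$ gives
\begin{equation}
J_\sigma=4\sigma\,(p+2\nu)\,\bigl[3p(p+2\nu)-1\bigr].
\end{equation}
At $t_+$ we have $-1<p<0$ and $p+2\nu>0$, so $J_+<0$. At $t_-$ we have $p=1/2$ and $3p(p+2\nu)>1$, so $J_-<0$. These strict inequalities persist for small $\hat H$.

Finally,
\[
\cV=4\pi\epsilon^{-4}\Bigl[\int\cN e^{4\bar C-5U}dt+r_c\epsilon^2\sum_\sigma e^{2\bar C-3U}\Bigr].
\]
The last term of (\ref{trial}) is therefore $O(\hat H^2)\bigl(\int\alpha^2dt+\xi_+^2+\xi_-^2\bigr)$. For small $\hat H$ the right side of (\ref{trial}) is positive definite, and $\mu^2>0$.

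\subsection{Non-spherical perturbations}

Let $Y$ be a real normalized harmonic with $\nabla^2Y=-\lambda Y$, where $\lambda=l(l+1)\ge2$. We take $\psi\propto Y$, so that $\delta\cV=0$. Below, the constants implied by $O(\cdot)$ are independent of $l$, $\epsilon$ and $\hat H$.

The sphere has no transverse-traceless tensors. By adding $L_\beta$ we can therefore bring the mode to the form (\ref{foliation}), with the branes at $t_\pm$. Its even part is
\[
\delta C=cY,\quad \delta U=vY,\quad \ln\cN=\alpha Y,\quad N^A=s\nabla^AY,\quad
\delta\phi^A=\varphi\nabla^AY,\quad F=f_\sigma(1+jY).
\]
The odd part has amplitudes $s_o$ and $\varphi_o$, with $\nabla^AY$ replaced by its dual. For $l=1$ both vectors are conformal Killing vectors, and we use the residual gauge freedom to set $\varphi=\varphi_o=0$.

To expand Eq.~(\ref{SS}) we need two standard facts. First, $\int d\Omega\,|\nabla_{\langle A}\nabla_{B\rangle}Y|^2=\lambda(\lambda-2)/2$. Second, $|\nabla\phi|^2$ changes by $-2\lambda\varphi Y$ at first order, and its integral changes by $\lambda(\lambda-2)(\varphi^2+\varphi_o^2)$ at second order.

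The odd part decouples and contributes
\begin{equation}
-\int dt\,\Bigl[\tfrac12\lambda(\lambda-2)s_o^2+\eta^2\lambda(\dot\varphi_o-s_o)^2+\eta^2\lambda(\lambda-2)e^{2C}\varphi_o^2\Bigr]
\end{equation}
to $\cS_2$. This is negative unless $s_o=\varphi_o=0$.

For the even part we define $\theta:=\alpha+2c$ and $\tilde c:=c+\eta^2\varphi$. The bulk contributes $\int\cL\,dt$, where
\begin{align}
\cL={}&2\dot c^2-\eta^2\lambda\dot\varphi^2-5\dot v^2+2\lambda\bigl(s\,\dot{\tilde c}+e^{2C}\theta\tilde c\bigr)-\epsilon^2\lambda s^2
-\lambda e^{2C}\bigl[\eta^2(\lambda-2)\varphi^2+5v^2\bigr]+\cL_1,\label{L}\\
\cL_1={}&\lambda s\,(10wv-4pc)-\alpha\bigl(4p\dot c+2p\lambda s-10w\dot v\bigr)-\tfrac12\Gamma\alpha^2-\epsilon^2e^{2C}\theta^2+\tfrac12E(\alpha+4c-5v)^2 .\nonumber
\end{align}
With $c_b$ and $v_b$ denoting the values on the brane, each brane contributes
\begin{equation}
\cP\bigl[2v_b^2+\lambda\bigl(2v_bc_b-\tfrac52v_b^2\bigr)\bigr]+\tfrac12\cR(2c_b-3v_b)^2+\tfrac12\cQ(6v_b-2c_b)^2-\cQ\,(j+6v_b-2c_b)^2 .
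\label{braneterm}
\end{equation}
Note that $2v_bc_b-\frac52v_b^2\le\frac25c_b^2$.

We next separate the brane bending. The vector field $\xi(t)Y\partial_t$ generates
\[
X_\xi:\qquad (c,v,\alpha,s,\varphi)=(p\xi,\;w\xi,\;\dot\xi,\;e^{2C}\xi,\;0).
\]
This solves the Euler-Lagrange equations of $\cL$ for any $\xi$, as one can also check directly from Eqs.~(\ref{bulk}). Its momenta conjugate to $c$, $v$ and $\varphi$ are $(4\dot p+2\lambda e^{2C})\xi$, $-10\dot w\xi$ and $2\eta^2\lambda e^{2C}\xi$.

We write $X'=\hat X+X_\xi$, allowing $\xi\ne0$ on the branes. From here on $c,v,\theta,s,\varphi$ denote the components of $\hat X$, so that $c_b=c+p\xi$ and $v_b=v+w\xi$. Integration by parts gives
\begin{equation}
\int\cL[X']\,dt=\int\cL[\hat X]\,dt+\sum_\sigma\sigma\Bigl[\xi\bigl(2\lambda e^{2C}\tilde c+4\dot pc-10\dot wv\bigr)+\xi^2\bigl(\lambda e^{2C}p+2p\dot p-5w\dot w\bigr)\Bigr].
\label{split}
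\end{equation}

The functions $\psi$ and $\xi$ are still free. Introduce $dz=e^Cdt$, with a prime on a function denoting $d/dz$, and put $s=e^C\bar s$ and $\xi=e^{-C}\bar\xi$. If the subscript $0$ marks the original mode and the trial function is $\psi(z)Y$, then
\[
\theta=\theta_0+2\psi-\bar\xi'-C'\bar\xi,\qquad \tilde c=\tilde c_0+2\psi-C'\bar\xi,\qquad \bar s=\bar s_0-\bar\xi .
\]
We impose
\begin{equation}
\tilde c=-\tfrac12\theta,\qquad \lambda\bar s=\theta',\qquad\text{and}\qquad \sigma\bar\xi=\tfrac12\theta\ \text{ on the branes}.
\label{choice}
\end{equation}
The first condition fixes $\psi$ and gives $\theta=\frac23(\theta_0-\tilde c_0-\bar\xi')$. The other two become
\[
-\bar\xi''+\tfrac32\lambda\bar\xi=\tfrac32\lambda\bar s_0-(\theta_0-\tilde c_0)',\qquad
\sigma\bar\xi'+3\bar\xi=\sigma(\theta_0-\tilde c_0)\ \text{ on the branes}.
\]
This Robin problem is positive definite, so it has a unique solution. The choice (\ref{choice}) is therefore always possible.

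It leaves three independent functions, $\theta$, $v$ and $\varphi$, with $c=-\frac12\theta-\eta^2\varphi$ and $\alpha=2\theta+2\eta^2\varphi$. We measure them by
\[
{\cal D}:=\theta'^2+\lambda\theta^2+v'^2+\lambda v^2+\lambda(\varphi'^2+\lambda\varphi^2).
\]
Since $e^{-C}=O(\epsilon)$ and $\lambda\bar s=\theta'$, every term of $e^{-2C}\cL_1$ is $O(\epsilon){\cal D}$. Equation~(\ref{L}) then gives
\begin{equation}
e^{-2C}\cL\le-\tfrac12\theta'^2+2\theta'\varphi'-(\lambda-2)\varphi'^2-\lambda\theta^2-\lambda(\lambda-2)\varphi^2-5(v'^2+\lambda v^2)+O(\epsilon){\cal D}.
\end{equation}
For $l=1$ we have $\varphi=0$. For $l\ge2$ we use $2\theta'\varphi'\le\frac13\theta'^2+3\varphi'^2$ and $\lambda-5\ge\lambda/6$. In both cases
\begin{equation}
\int\cL[\hat X]\,dt\le-\Bigl[\tfrac16-O(\epsilon)\Bigr]\int e^C{\cal D}\,dz .
\label{bulkbound}
\end{equation}

On each brane, the first boundary term in Eq.~(\ref{split}) equals $-\frac12e^C\lambda\theta^2$. Adding the other boundary terms and (\ref{braneterm}), we obtain at most
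\begin{equation}
e^C\Bigl[-\tfrac12\lambda\theta^2+O(\epsilon)\bigl(\lambda\theta^2+\lambda\varphi^2+v^2\bigr)\Bigr]-\cQ\,(j+6v_b-2c_b)^2 .
\end{equation}
The error in $\lambda\theta^2$ is absorbed by the first term. For the other two errors we use the trace inequality: on a $z$-interval of length at least one, the endpoint value of any function $f$ obeys $f^2\le2\int(f^2+f'^2)\,dz$. Our interval has length of order $\epsilon^{-1}$, and $e^C$ varies across it only by a bounded factor. These errors are therefore $O(\epsilon)\int e^C{\cal D}\,dz$, and (\ref{bulkbound}) absorbs them.

For all sufficiently small $\epsilon$, uniformly in $l$, the even part thus satisfies
\begin{equation}
\cS_2(X',X')\le-\tfrac1{12}\int e^C{\cal D}\,dz-\sum_\sigma\cQ\,(j+6v_b-2c_b)^2 .
\end{equation}
The right side vanishes only if $\theta=v=\varphi=0$ and $j=0$. By (\ref{choice}), we then have $\hat X=0$, and $\xi$ vanishes on the branes, so the even part is pure gauge. Together with the odd part, this shows that $\cS_2(X',X')<0$ for every physical mode. Equation~(\ref{trial}) gives $\mu^2>0$, which completes the proof of statements (i)--(iii) of \S\ref{intro}.

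\section{Summary}
\label{summary}

We have shown that a two-brane DGP model can self-accelerate with neither a ghost nor a tachyon. The local condition $Z>0$ excludes ghosts of every spin, in any dimension and for any compact internal geometry. Equation~(\ref{Hig}) shows that the Higuchi bound and the scalar norms are governed by the same quadratic form. This explains why the ghost of Ref.~\cite{IKT} could pass between the two sectors.

In five dimensions, the induced term drives the acceleration through the curvature of de Sitter space itself, and this requires $Z<0$. For a wrapped brane it can act through the curvature of the sphere, as in Eq.~(\ref{Hubble}), while $Z$ stays positive. Our solutions therefore do not contradict the five-dimensional result, since they do not lie on the branch to which it applies. After reduction on the sphere, the induced term looks like a negative tension and the sigma-model gradient like a bulk potential. Neither is present in the action, and the matter alone cannot produce de Sitter space.

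The result has limits. In our solutions $r_c$ is a short length, and gravity at large distances is four-dimensional Einstein gravity. The smallness of $H$ is not explained by a large $r_c$, and it requires a tuning of the couplings. Ref.~\cite{Spect} anticipated such a price for compactified models. We have proved stability only at the linear level, and we have not studied tunnelling or an ultraviolet completion. Whether six dimensions suffice also remains open.

\appendix
\section{Effective action}

\subsection{Kinetic terms and constraints}
\label{appA}

We first set $V_\mu=0$. The terms without $x$-derivatives give $\cS_2$. For the metric $u\hat g+g$, with $u=e^U$ and $g$ depending on $x$, the remaining terms of $\sqrt{-G}R$ are, after integration by parts in $x$,
\[
\sqrt{-\hat g}\sqrt g\;u\Bigl[\tfrac32(\partial U)^2+3\,\partial U\!\cdot\!\partial\ln\sqrt g+(\partial\ln\sqrt g)^2+\tfrac14\partial g_{ij}\!\cdot\!\partial g^{ij}\Bigr].
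\]
At quadratic order the bracket is $\frac32(\partial\omega)^2-\frac18(\partial h)^2-\frac14|\partial h_{ij}|^2$. The same formula, applied to the induced metric, gives the terms proportional to $r_c$ in Eq.~(\ref{K}). The matter fields give $-u\eta^2|\partial\delta\phi|^2$ and $-u|\partial\delta A|^2$.

The displacement $\zeta$ produces two more terms. First, the variation of the bulk and Gibbons-Hawking actions under a normal displacement is
\[
\int\sqrt{-\gamma}\;\delta\zeta\,\bigl(R_\gamma+K^2-K_{ab}K^{ab}+\text{matter terms}\bigr).
\]
We linearize the bracket and keep the terms with $x$-derivatives. With $\Theta:=3v_\Sigma+h_\Sigma$, we have $\delta R_\gamma\supset-\Box\Theta/u$ and $\delta K_{\mu\nu}\supset-\nabla_\mu\nabla_\nu\zeta$. These terms therefore add up to $-u^{-1}\Box[\Theta+2(K-k)\zeta]$. Since $\Theta=3v+h^A{}_A+2(K-k)\zeta$, they are the variation with respect to $\zeta$ of the Lagrangian $u\,\partial\zeta\cdot\partial\Theta$.

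Second, the induced metric contains the second-order term $\partial_\mu\zeta\,\partial_\nu\zeta$. It multiplies the first variation of the brane action, which equals $(K^{ab}-K\gamma^{ab})\delta\gamma_{ab}$ by Eq.~(\ref{junction}). This gives $-u(K-k)(\partial\zeta)^2$. Using $\Theta=3\omega_\Sigma-\frac12h_\Sigma$, we arrive at Eq.~(\ref{K}).

Now restore $V_\mu$. An internal diffeomorphism and gauge transformation with parameter $\beta(x,y)$ shifts $X$ by $L_\beta$ and $V_\mu$ by $\partial_\mu\beta$. The action has at most two derivatives, so this invariance fixes all terms containing $V_\mu$ except ${\cal F}_{\mu\nu}^2$. It forces the combination $\partial_\mu X-L_{V_\mu}$. The ${\cal F}_{\mu\nu}^2$ terms are the usual Kaluza-Klein terms of $R$ and $r_cR_\gamma$, together with the Maxwell term, and they give ${\cal A}$.

Finally, for $V_\mu=0$ the traceless part of $R_{\mu\nu}$ is $-\nabla_{\langle\mu}\nabla_{\nu\rangle}\omega$. That of $K_{\mu\nu}+r_cG_{\mu\nu}$ is $-\nabla_{\langle\mu}\nabla_{\nu\rangle}(\zeta+r_c\omega_\Sigma)$. The matter sources have no traceless $\{\mu\nu\}$ part at linear order. For $V_\mu\ne0$, gauge invariance again replaces $\partial_\nu X$ with $\partial_\nu X-L_{V_\nu}$. This proves the constraints (\ref{constraints}) for scalar and vector modes.

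\subsection{Static functional}
\label{appB}

Let $k_{AB}$, $R_S$ and $\nabla_S$ be the extrinsic curvature, scalar curvature and derivative of a surface of constant $t$. Write $k_S=k^A{}_A$, and let $\partial_\perp$ be the unit normal derivative. Then
\[
R_g=R_S-k_{AB}k^{AB}-k_S^2-2\partial_\perp k_S-2\nabla_S^2N/N .
\]
Integrating $\partial_\perp k_S$ by parts cancels the term $2u^2K_\Sigma$ in Eq.~(\ref{static}). The terms with normal derivatives then become
\[
u^2\Bigl[2\bigl(\tfrac12k_S+2\partial_\perp U\bigr)^2-5(\partial_\perp U)^2-|k_{\langle AB\rangle}|^2-\eta^2|\partial_\perp\phi|^2\Bigr].
\]
For the metric (\ref{foliation}) we have $\frac12k_S+2\partial_\perp U=DC/N$, $|k_{\langle AB\rangle}|^2=|\nabla_{\langle A}N_{B\rangle}|^2/N^2$, and $e^{2B}u^2/N=1/\cN$. This gives the first line of Eq.~(\ref{SS}).

For the tangential terms we use $e^{2B}R_S=2-2\nabla^2B$ and $Nu^2=\cN e^{2C}$. Per unit solid angle, the gravitational terms are
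\[
Nu^2\bigl(2-2\nabla^2B+3|\nabla U|^2\bigr)-2u^2\nabla^2N .
\]
After integration by parts on the sphere they equal $\cN e^{2C}(2-5|\nabla U|^2)+2\nabla(\cN e^{2C})\cdot\nabla C$. Adding the sigma-model and $H^2$ terms gives the second line of Eq.~(\ref{SS}). The same step with $N=1$ gives the induced gravity terms in the third line.

\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{DGP} G. R. Dvali, G. Gabadadze and M. Porrati, Phys. Lett. {\bf B485}, 208 (2000).
\bibitem{self} C. Deffayet, Phys. Lett. {\bf B502}, 199 (2001).
\bibitem{SG} M. A. Luty, M. Porrati and R. Rattazzi, JHEP {\bf 0309}, 029 (2003); A. Nicolis and R. Rattazzi, JHEP {\bf 0406}, 059 (2004).
\bibitem{ghost} K. Koyama, arXiv:hep-th/0503191; D. Gorbunov, K. Koyama and S. Sibiryakov, arXiv:hep-th/0512097.
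\bibitem{Spect} C. Charmousis, R. Gregory, N. Kaloper and A. Padilla, arXiv:hep-th/0604086.
\bibitem{Higuchi} A. Higuchi, Nucl. Phys. {\bf B282}, 397 (1987).
\bibitem{IKT} K. Izumi, K. Koyama and T. Tanaka, ``Unexorcized ghost in DGP brane world,'' arXiv:hep-th/0610282.
\bibitem{GW} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. {\bf 83}, 4922 (1999).
\bibitem{Carena} M. Carena, J. Lykken, M. Park and J. Santiago, arXiv:hep-th/0611157.
\bibitem{KPS} K. Koyama, A. Padilla and F. P. Silva, arXiv:0901.0713.
\bibitem{Liu} Y.-W. Liu, K. Izumi, M. Bouhmadi-L\'opez and P. Chen, arXiv:1405.0850.
\bibitem{dRT} C. de Rham and A. J. Tolley, JCAP {\bf 0607}, 004 (2006).
\bibitem{fR} M. Bouhmadi-L\'opez, arXiv:0905.1962.
\bibitem{sixD} O. Corradini, K. Koyama and G. Tasinato, arXiv:0712.0385; M. Minamitsuji, arXiv:0806.2390.
\bibitem{GMN} G. W. Gibbons, in {\it Supersymmetry, Supergravity and Related Topics} (World Scientific, 1985); J. Maldacena and C. N\'u\~nez, Int. J. Mod. Phys. {\bf A16}, 822 (2001).
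\bibitem{CDT} C. C\'ordova, G. B. De Luca and A. Tomasiello, Phys. Rev. Lett. {\bf 122}, 091601 (2019).
\bibitem{sigma} C. Omero and R. Percacci, Nucl. Phys. {\bf B165}, 351 (1980); M. Gell-Mann and B. Zwiebach, Phys. Lett. {\bf B141}, 333 (1984).
\bibitem{GM} S. B. Giddings and A. Maharana, Phys. Rev. {\bf D73}, 126003 (2006).
\bibitem{Douglas} M. R. Douglas, arXiv:0911.3378.
\bibitem{DT} M. R. Douglas and G. Torroba, arXiv:0805.3700.
\bibitem{spin2} C. Cs\'aki, J. Erlich, T. J. Hollowood and Y. Shirman, Nucl. Phys. {\bf B581}, 309 (2000); C. Bachas and J. Estes, JHEP {\bf 1106}, 005 (2011).
\bibitem{HLZ} K. Hinterbichler, J. Levin and C. Zukowski, arXiv:1310.6353.
\bibitem{DDMT} G. B. De Luca, N. De Ponti, A. Mondino and A. Tomasiello, arXiv:2212.02511.
\bibitem{LM} D. L\"ust and J. Masias, arXiv:2609.16103.
\bibitem{DST} G. B. De Luca, E. Silverstein and G. Torroba, arXiv:2104.13380.
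\end{thebibliography}
\end{document}
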